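# Random Field Ising Criticality and a Disordered Flat Phase of Periodic Elastic Media in a Crystal Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground states of a three-dimensional periodic elastic medium whose period is twice that of the crystal lattice. When the step energies do not depend on the height, the order parameter equals, sample by sample, the magnetization of the random field Ising model. The disorder driven transition then has exactly the random field Ising exponents. We also prove that the phase at strong disorder is not rough. It is a disordered flat phase, with bounded displacement fluctuations and two interpenetrating terraces. This phase survives a weak height dependence of the step energies and a finite but strong crystal potential. Symmetry alone therefore does not decide whether disorder roughens the medium.

---

Charge density waves and flux line lattices are periodic structures that live inside another periodic structure, the host crystal [1]. When the ratio $p$ of the two periods is an integer, the crystal locks the displacement field $\phi$ to a multiple of $2\pi/p$. Impurities favor a different displacement at each point. In three dimensions the locked, *flat* state withstands weak disorder. It is commonly expected to give way at stronger disorder to a *rough* state, in which the mean square displacement grows as $\ln L$ with the system size.

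Bouchaud and Georges studied this competition variationally [2]. The functional renormalization group (FRG) of Emig and Nattermann predicts a continuous roughening transition for $p>6/\pi$ in $3d$ [3]. Noh and Rieger computed exact ground states of a solid-on-solid (SOS) model for $p=2,3,4$ [4]. They found a continuous transition with exponents far from the FRG values, and noted that their small $\beta$ resembles that of the random field Ising model (RFIM). They expected models with the same symmetries to share this transition, and saw no dependence on the distribution of the couplings. The rigorous work on related interface models that we know of establishes flatness at weak disorder [5].

We treat $p=2$ analytically. For height-independent steps we turn the resemblance to the RFIM into an identity. Our main theorem then shows that, for an open range of couplings, strong disorder does not roughen the medium at all. It produces a counterpart of the *disordered flat* phase that den Nijs and Rommelse found for pure crystal surfaces [6].

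We work in a box $\Lambda$ of the simple cubic lattice. Bond sums run over bonds $e=\langle xy\rangle$ with an end in $\Lambda$, and $\nabla_e$ denotes the difference across $e$. With $u=\phi/\pi$, and in units of the elastic constant, the Hamiltonian of Refs. [3,4] reads

$$
{\cal H}=\sum_e(\nabla_e u)^2-\sum_x\big[v\cos 2\pi u_x+\eta_x\cos(\pi u_x-\varphi_x)\big].\tag{1}
$$

As in Ref. [4], the $\varphi_x$ are uniform on $[0,2\pi)$ and the $\eta_x$ are uniform on $[0,\Delta]$, all independent. We write $h_x$ for the integer nearest to $u_x$. The SOS model of Ref. [4] has integer heights and

$$
{\cal H}=\sum_{\langle xy\rangle}\ \sum_{k=\min(h_x,h_y)}^{\max(h_x,h_y)-1}J^k_{xy}\;-\sum_x f_x(-1)^{h_x},\qquad f_x=\eta_x\cos\varphi_x.\tag{2}
$$

Here $J^k_e=J^{k+2}_e>0$ is the cost of a step from $k$ to $k+1$.

Both models are invariant under a global shift by 2. They are also invariant under a reflection about an integer, if it is combined with $\varphi_x\to-\varphi_x$ in (1) or with $J^0_e\leftrightarrow J_e^1$ in (2). We compare them with the RFIM for the parity $\sigma_x=(-1)^{h_x}$,

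$$
{\cal H}_I(\sigma)=\sum_{\langle xy\rangle}J_{xy}\,\mathbf 1[\sigma_x\ne\sigma_y]-\sum_xf_x\sigma_x .\tag{3}
$$

Since $f_x$ has a density, (3) almost surely has a unique ground state in a finite region. This state is increasing in the fields and in the boundary spins.

**(A)** *Let $J^0_e=J^1_e=J_e$, with periodic, free or zero boundary conditions. Then $h$ is a ground state of (2) if and only if its parity is the ground state of (3) and $|\nabla_eh|\le1$ on every bond. The same holds for (1) at $v=\infty$, with $J_e=1$.*

Indeed,

$$
{\cal H}(h)={\cal H}_I(\sigma)+\sum_e J_e\big(|\nabla_eh|-\mathbf 1[\nabla_eh\text{ odd}]\big).
$$

The last sum is nonnegative and vanishes exactly when all $|\nabla_eh|\le1$. Every $\sigma$ has such a representative, namely $h=(1-\sigma)/2$. The argument is unchanged if $|\nabla_eh|$ is replaced by its square. ∎

The order parameter $m_{2,2}$ of Ref. [4] is the disorder average of $|L^{-3}\sum_x\sigma_x|$. By (A), this quantity, its susceptibility and the ground state energy coincide with those of the RFIM for every $L$ and $\Delta$. So do the order of the transition and its exponents. For $J_e=1$ the transition exists, because the $3d$ RFIM is ordered at weak disorder [7,8] and disordered at strong disorder.

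Table I gives the resulting values, assuming the numerically well supported universality within the RFIM [9]. They include the hyperscaling violation exponent $\theta$, which Ref. [4] left open.

**Table I.** Exponents for $p=2$. The last row transfers published RFIM estimates through (A). We use $\beta/\nu=(\bar\eta-1)/2$ and $\gamma/\nu=4-\bar\eta$, with $\nu$ and $\bar\eta$ from Ref. [9] and $\theta$ from Ref. [10].

| | $\nu$ | $\beta_{2,2}/\nu$ | $\gamma/\nu$ | $\theta$ |
|---|---|---|---|---|
| FRG [3], as evaluated in [4] | 2.59 | 0.548 | | |
| Exponentially distributed $J^k_e$, $L\le32$ [4] | 1.25(5) | 0.046(5) | 2.90(5) | |
| Height-independent steps | 1.38(10) | 0.014(1) | 2.972(2) | 1.49(3) |

The heights themselves are degenerate, since a domain wall can be a step up or a step down. Take $J_e=1$ and $h=0$ outside $\Lambda$, and weight all ground states equally, as in the limit $T\to0$. Let $M_q$ be the average of $\cos(2\pi h_0/q)$ over ground states and disorder.

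**(B)** *In every box, $M_2\le M_4^2$. Hence $M_4$ stays positive throughout the Ising ordered phase. If $M_q\sim L^{-\beta_{2,q}/\nu}$ at the transition, then $\beta_{2,2}\ge2\beta_{2,4}$.*

Let $\sigma^\pm$ be the Ising ground states with $\pm$ boundary spins. Let $P$ be the probability that a path of plus spins of $\sigma^+$ joins the origin to the outside. By symmetry and monotonicity, $M_2={\rm Prob}(\sigma^+_0\ne\sigma_0^-)$.

Every cluster on which $\sigma^+$ and $\sigma^-$ differ reaches the boundary. Otherwise, exchanging the two states on it would preserve the sum of their energies and contradict uniqueness. So $\sigma_0^+\ne\sigma^-_0$ requires both a plus path in $\sigma^+$ and a minus path in $\sigma^-$. The first event is increasing in $f$ and the second is decreasing, so the Harris inequality [11] gives $M_2\le P^2$.

To see that $P\le M_4$, record the heights modulo 4, as is done for the six-vertex model [12]. Two constraints characterize the ground states of given parity. Neighbors of equal parity carry the same value. On a plaquette with alternating parities, at least one diagonal pair carries the same value, so that the height does not wind.

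Once the values on the odd sites are fixed, these constraints only impose equalities among the even sites. The conditional mean of $\cos(\pi h_0/2)$ is therefore 1 if these equalities tie the origin to the outside, and 0 otherwise. A plus path is such a tie. ∎

More can be said if a diagonal bond is added to each plaquette, which does not affect (A). Group the broken bonds into walls, joining two of them when they share a triangle. The only constraint is then that each wall is a single step, up or down, and these choices are independent. If $N$ walls enclose the origin, we obtain exactly

$$
M_q=\overline{\cos^N(2\pi/q)},\qquad \overline{\langle h_0^2\rangle}=\overline N.\tag{4}
$$

We now turn to the main result, which concerns the other side of the transition. In (2) we take the $J_e^0,J^1_e$ independent and identically distributed in $[1-\varepsilon,1+\varepsilon]$. The reference model is (3) with $J_e=1$.

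We first need some notation. Tile the lattice by cubic blocks $Q$ of side $K\ge64$, and put $r=\lfloor K^{1/3}\rfloor$. Let $Q^+$ and $Q^{++}$ be the concentric cubes of sides $3K$ and $5K$. Distances and diameters are in the maximum norm. Consider three properties of the Ising model near $Q$.

(a) The ground states in $Q^{++}$ with plus and with minus boundary spins agree on $Q^+$.

(b) In this common configuration on $Q^+$, each sign has exactly one cluster of diameter at least $r$, denoted $C_\pm(Q)$. Every cube of side $r+1$ in $Q^+$ contains a connected set of diameter $r$ of each sign.

(c) Some bond joins $C_+(Q)$ to $C_-(Q)$.

Call $\Delta$ *regular* if, for some $K$, these properties hold with probability greater than $1-\delta_0$. Here $\delta_0$ is an absolute constant fixed below. This is a finite-size criterion on the RFIM alone.

Let $\sigma^*$ be an Ising ground state of the infinite lattice. We take $\Lambda$ to be a union of blocks and fix the displacement at $(1-\sigma^*)/2$ outside it.

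**(C)** *Every sufficiently large $\Delta$ is regular. For each regular $\Delta$ there is an $\varepsilon_0>0$ such that the following holds, both in model (2) with $\varepsilon\le\varepsilon_0$ and in model (1) with $v\ge(1+\Delta)^2/\varepsilon_0$. For any choice of ground state,*

$$
{\rm Prob}(|h_x|\ge t)\le C\,e^{-c\,t^{1/5}},\tag{5}
$$

*with $C$ and $c$ independent of $\Lambda$ and $x$. With probability at least $0.99$, the site $x$ is within distance $K$ of a path at height 0 and of a path at height 1, both leading out of $\Lambda$. The same constants serve for all large $\Delta$. The bound (5) also holds with $h=0$ outside $\Lambda$.*

In particular the mean square displacement stays bounded as $L\to\infty$, however strong the disorder in (2). The idea of the proof is that the even and the odd sites each form a percolating network. The two networks cannot move relative to each other without creating double steps.

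We begin with regularity. If $|f_x|>3$ throughout $Q^{++}$, then (a) holds and $\sigma_x={\rm sgn}f_x$ there. These signs are independent and fair. We use three facts about site percolation on $\mathbb Z^3$:

- Density $1/2$ is supercritical [13].
- At a supercritical density, a half-space contains an infinite cluster [14].
- At such a density, a cube of side $n\ge r$ has a crossing cluster and no second cluster of diameter at least $r$, except with probability $Cn^Ce^{-cr}$ [14].

The third fact gives (b) with probability tending to 1 as $K\to\infty$. By the second, a given bond has a probability bounded below of carrying a plus arm of diameter $r$ on one side and a minus arm on the other. A block contains of order $(K/r)^3$ independent trials, so (c) follows as well. Fixing $K$ large and then taking $\Delta$ large proves regularity.

We add one more property.

(d) Any change of spins in $Q^{++}$, whatever the surrounding spins, changes ${\cal H}_I$ by at least $\kappa$ in absolute value.

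This concerns finitely many linear forms in $f$. Its probability therefore tends to 1 as $\kappa\to0$, uniformly for $\Delta$ bounded away from 0. Call $Q$ *good* if (a)–(d) hold, and *bad* otherwise. Fix $\kappa\le1$ so that a block is bad with probability less than $\delta_0$. Goodness depends only on the fields in $Q^{++}$, and on a good block the configuration in (a) is $\sigma^*$.

The remaining disorder is controlled by an estimate of Ding and Zhuang [8], based on the coarse graining of Fisher, Fröhlich and Spencer [15]. We include the proof in the form needed here.

Attach at most $b$ independent fair signs to each block. Let $E(s)$ change by at most $a$ when one sign is reversed, and let $s^A$ be $s$ with all signs in a set $A$ of blocks reversed. Call a set of blocks $*$-connected if it is connected through faces, edges or corners. Let ${\cal A}_n$ consist of the finite sets $A$ whose outer neighbors all lie in some $*$-connected set of $n$ blocks that comes within $n$ blocks of the origin. Then, with probability at least $1-e^{-\tau}$,

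$$
\max_{A\in{\cal A}_n}|E(s^A)-E(s)|\le Ca\sqrt b\,\big(n+n^{3/4}\sqrt\tau\big).\tag{6}
$$

To prove (6), note that reversing the signs in the symmetric difference $A\triangle A'$ interchanges $E(s^A)$ and $E(s^{A'})$. Given the other signs, their difference thus has mean zero. By the bounded differences inequality [16], it exceeds $y$ in modulus with probability at most $2\exp(-y^2/2a^2b|A\triangle A'|)$.

Let $A_k$ be the union of the dyadic cubes of side $2^k$ that are at least half filled by $A$. The set $A$ has at most $6n$ boundary faces. The isoperimetric inequality in one cube gives $|A\triangle A_k|\le C2^kn$. Applied to two adjacent cubes, it shows that $A_k$ has at most $\mu_k=Cn4^{-k}$ boundary faces, each within distance $C2^k$ of the connected set. In particular $A_k$ is empty once $\mu_k<1$.

List these faces along a walk around a spanning tree of the connected set. Their successive displacements, starting from the origin, have total length at most $Cn$. The number of possible $A_k$ is therefore at most $(Cn/\mu_k)^{C\mu_k}\le e^{C(k+1)\mu_k}$. By a union bound, with probability at least $1-e^{-\tau}$ all increments from $A_k$ to $A_{k+1}$ are at most

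$$
Ca\sqrt{b\,2^kn\,[(k+1)\mu_k+\tau]}.
$$

Summing over $2^k\le C\sqrt n$ gives (6).

We now prove (C) for model (2). Given a ground state, call a block *quiet* if it is good and, on $Q^+$, $\sigma=\sigma^*$ and $|\nabla h|\le1$. In a quiet block the height is constant on each of $C_\pm(Q)$. By (c) the two values are adjacent integers, and we call this pair the *window* of $Q$. Property (b) has three consequences:

- Adjacent quiet blocks have the same window, because their large clusters overlap.
- Every height in a quiet block is within $3r$ of its window.
- A quiet block outside $\Lambda$ has window $\{0,1\}$.

The *contours* are the $*$-connected components of the union of $Q^{++}$ over all blocks that are not quiet. Far from $\Lambda$ only bad blocks fail to be quiet, so all contours are finite when $\delta_0$ is small.

Let $\Gamma$ be a contour of $n$ blocks. Its *collar* is the set of outside blocks that touch it, and all of these are quiet. Let $O_0,O_1,\dots$ be the face-connected components of the complement of $\Gamma$, with $O_0$ unbounded. The part of the collar in each $O_i$ is face-connected [17], so it has a single window $w_i$.

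We construct a competitor $h'$ in three steps. First, let $g_i$ be the unique map of the form $j\mapsto 2k\pm j$ that takes $w_i$ to $w_0$, and put $\tilde h=g_i(h)$ on $O_i$. This preserves parity. Let $A$ be the union of those $O_i$ for which $g_i$ is a reflection. Interchange $J^0_e$ and $J_e^1$ on the bonds of $A$, assigning each bond to the block of its lower endpoint. The energy inside every $O_i$ is then unchanged.

Second, we fold the heights near $\Gamma$ into $w_0=\{w,w+1\}$. Small clusters in the collar may lie outside the window, and cutting them off abruptly would create double steps. We therefore fold gradually. For an integer $t\ge0$, let $\Pi_t(j)$ be the integer of the same parity as $j$ that is nearest to $j$ in $[w-t,w+1+t]$. Then

$$
|j-j'|=1,\quad|t-t'|\le1\quad\Longrightarrow\quad|\Pi_t(j)-\Pi_{t'}(j')|=1.\tag{7}
$$

To see this, note that $\Pi_t$ clips $j$ between two bounds of the parity of $j$. The corresponding bounds for $j$ and $j'$ differ by an odd number not exceeding 2, hence by 1.

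On $\Gamma$ put $h'=\Pi_0(h)$. If a collar site $x$ belongs to a cluster $S$ of $\sigma^*$ with diameter less than $r$, put

$$
h'_x=\Pi_{t}(\tilde h_x),\qquad t=\lfloor{\rm dist}(S,\Gamma)/r\rfloor .
$$

Everywhere else put $h'=\tilde h$. The other collar sites belong to the large clusters, so they already lie in $w_0$ and are fixed by every $\Pi_t$.

The level $t$ is constant on each small cluster and differs by at most 1 between adjacent ones. It vanishes next to $\Gamma$. At the far side of the collar $t\ge K/r-2\ge3r$, so nothing is altered there. By (7), $|\nabla h'|\le1$ on the set $B$ of all bonds that touch $\Gamma$ or its collar.

The boundary condition is respected. Suppose that $\Gamma$, its collar, or a bounded $O_i$ contains a block outside $\Lambda$. A ray from this block to infinity that avoids $\Lambda$ meets the collar in $O_0$, and also the collar in that $O_i$. The windows concerned are thus $\{0,1\}$, and no height outside $\Lambda$ has moved.

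Third, we repair the parity. At least $n/125$ blocks of $\Gamma$ are not quiet. Select those in the most populated residue class modulo 6. There are at least $2c_1n$ of them, with $c_1=1/54000$, and their cubes $Q^{++}$ do not touch each other.

Consider a selected good block on which $\sigma\ne\sigma^*$ somewhere in $Q^+$. Replace the spins in $Q^{++}\cap\Lambda$ by the Ising optimum given the other spins, keeping the heights in $w_0$. By monotonicity and (a), the optimum agrees with $\sigma^*$ on $Q^+$. By (d), the replacement lowers ${\cal H}_I$ by at least $\kappa$. Let $n_1$ be the number of such blocks. We still have $|\nabla h'|\le1$ on $B$.

Let $D=\sum_{e\in B}2\lfloor|\nabla_eh|/2\rfloor$ measure the double steps of $h$. Let $E(s)$ be the ground state energy, where the sign $s_e$ records which of the two couplings on $e$ is $J_e^0$. We condition on all the other disorder. A bond of $B$ costs at least $(1-\varepsilon)|\nabla h|$ before the construction and at most $(1+\varepsilon)|\nabla h'|$ after it. Since $|B|\le CK^3n$, for $\varepsilon\le1/2$ we obtain

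$$
E(s)-E(s^A)\ge \tfrac12D+\kappa n_1-C\varepsilon K^3n .\tag{8}
$$

Steps along a bond alternate between the two types, so reversing one sign changes any energy by at most $2\varepsilon$. Hence (6) applies with $a=2\varepsilon$ and $b=3K^3$.

Suppose that a contour of $n$ blocks comes within $n$ blocks of the origin. There are two possibilities.

In the first, at least $c_1n$ selected blocks are bad. These events are independent, and there are at most $C^n$ choices for the contour and the selected set. The probability is at most $(C\delta_0^{c_1})^n$. We fix $\delta_0$ so that this is at most $e^{-10n}$.

In the second, at least $c_1n$ selected blocks are good but not quiet. Each of them has a double step in $Q^+$ or is counted in $n_1$. For small $\varepsilon$, the right side of (8) then exceeds $\kappa c_1n/2$. By (6) with $\tau=10\sqrt n$, this has probability at most $e^{-10\sqrt n}$ once $\varepsilon\le\varepsilon_0(K,\kappa)$.

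Both events depend only on the disorder, so the estimate covers all ground states at once. If $n_*$ is the largest size of such a contour, with $n_*=0$ if there is none, then

$$
{\rm Prob}(n_*\ge n)\le\sum_{m\ge n}2e^{-10\sqrt m}.\tag{9}
$$

It remains to bound the height. Always $|E(s)-E(s^A)|\le6\varepsilon K^3|A|$, and $|A|\le Cn^{3/2}$ by isoperimetry. So (8) gives $|\nabla h|\le C_Kn^{3/2}$ on any contour of size $n$.

A block that is neither in a contour nor enclosed by one has window $\{0,1\}$. Indeed, we can walk from it to infinity through quiet blocks, passing each contour along its outer collar. The large clusters of these blocks form the two paths claimed in (C). By (9), the block of the origin is of this kind with probability above $0.99$.

In general, follow a coordinate axis past the last contour that contains or encloses the origin. We reach such a block within $n_*+1$ blocks, and every contour met on the way has size at most $n_*$. Thus $|h_0|\le C_K(1+n_*)^{5/2}$, and (9) gives (5). The origin can be any site.

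Next let $g$ be a ground state with zero boundary values. The energy is submodular:

$$
{\cal H}(\max(g,h))+{\cal H}(\min(g,h))\le{\cal H}(g)+{\cal H}(h).
$$

Hence $\max(g,h)$ and $\min(g+2,h)$ are ground states for the original boundary condition. They bound $g$ from above and $g+2$ from below, so (5) holds for $g$.

For model (1) only the energy estimates change. Moving $u_x$ by $y$ changes the elastic energy by $2yb_x+6y^2$, where $b_x=\sum_{x'\sim x}(u_x-u_{x'})$. The moves $y=\pm2$ leave both potentials unchanged, so $|b_x|\le6$ in a ground state. Put $z=u_x-h_x$. Moving $u_x$ to $h_x$ gains at least $8vz^2$ from the crystal and costs at most $(15+\pi\Delta)|z|$. Therefore

$$
|u_x-h_x|\le\zeta\equiv(15+\pi\Delta)/8v .
$$

Let $s_x$ be the sign of $\sin\varphi_x$, which is fair given $f_x$ and $\eta_x$. Reversing it changes the ground state energy by at most $2\pi\Delta\zeta$. As competitor take $u'=h'$ on $\Gamma$ and its collar, and $u'=g_i(u)$ elsewhere, with $\varphi\to-\varphi$ on $A$.

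A bond of $B$ costs at least $(1-4\zeta)|\nabla h|$ before the construction and at most $|\nabla h'|+3\zeta$ after it. Rounding a site does not raise the crystal energy, and changes the pinning energy by at most $\pi\Delta\zeta$. Thus (8) holds with $\varepsilon=C(1+\Delta)\zeta$. Model (1) is also submodular, so the rest of the proof applies unchanged. This completes the proof of (C). ∎

A regular $\Delta$ lies in the Ising paramagnet, because the bad blocks do not percolate. For height-independent steps we thus have $m_{2,2}\to0$ together with a bounded width. The vanishing of the order parameter of Ref. [4] is therefore not in itself a sign of roughness. For $\varepsilon>0$ the parity still agrees with the paramagnetic state $\sigma^*$ outside the rare contours.

The following comparisons are scaling arguments, not proofs. At the RFIM critical point, walls of all sizes enclose a site with a small, constant probability per unit of $\ln L$ [10]. If $N$ in (4) is approximately Poisson with mean $\lambda\ln L$, the critical surface is logarithmically rough and

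$$
\beta_{2,q}/\nu\simeq2\lambda\sin^2(\pi/q).
$$

For $q=2,3,4$ the ratios are $1:\frac34:\frac12$, which saturates the bound in (B). The values measured in Ref. [4] are $0.046:0.034:0.022$. They match these ratios, whereas a Gaussian field would give $1:\frac49:\frac14$.

A weak height dependence of the steps changes the energy of a critical wall by about $\varepsilon L^{d_s/2}$, where $d_s\approx2.30$ is its fractal dimension [10]. This is smaller than $L^\theta$ by a factor $L^{-0.34}$. We therefore expect the RFIM exponents to persist for small $\varepsilon$, with a slow crossover that may account for the larger $\beta$ found at $L\le32$.

Our proofs do not cover $p\ge3$ or the broad exponential distribution simulated in Ref. [4]. Nor do they cover the weak crystal potentials addressed by the FRG, and a rough phase may well occur in these cases. We expect every $\Delta$ in the Ising paramagnet to be regular, but have proved it only for large $\Delta$. The continuity of the $3d$ RFIM transition itself is taken from numerical work.

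In summary, we identified the universality class of the disorder driven transition of a $p=2$ periodic elastic medium with height-independent steps: it is exactly that of the RFIM. We proved that strong disorder leads to a disordered flat phase, both in the SOS model with narrowly distributed step energies and in the elastic model with a strong crystal potential. These models have all the symmetries of those expected to roughen. Whether the medium roughens is thus a question about its couplings and cannot be settled by symmetry.

---

[1] G. Grüner, Rev. Mod. Phys. **60**, 1129 (1988); G. Blatter *et al.*, *ibid.* **66**, 1125 (1994).

[2] J.-P. Bouchaud and A. Georges, Phys. Rev. Lett. **68**, 3908 (1992). For elastic manifolds they also proposed a second, glassy flat phase. For related random field magnets see A. Aharony and E. Pytte, Phys. Rev. B **27**, 5872 (1983).

[3] T. Emig and T. Nattermann, Phys. Rev. Lett. **79**, 5090 (1997); Eur. Phys. J. B **8**, 525 (1999).

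[4] J. D. Noh and H. Rieger, Phys. Rev. Lett. **87**, 176102 (2001). For nonperiodic disorder see Phys. Rev. E **66**, 036117 (2002).

[5] A. Bovier and C. Külske, Rev. Math. Phys. **6**, 413 (1994); P. Dario, M. Harel, and R. Peled, arXiv:2101.02199; M. Bassan, S. Gilboa, and R. Peled, arXiv:2309.06437.

[6] M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[7] J. Z. Imbrie, Commun. Math. Phys. **98**, 145 (1985).

[8] J. Ding and Z. Zhuang, Commun. Pure Appl. Math. **77**, 37 (2024). Through Eq. (6), their argument applies to any bounded symmetric field.

[9] N. G. Fytas and V. Martín-Mayor, Phys. Rev. Lett. **110**, 227201 (2013).

[10] A. A. Middleton and D. S. Fisher, Phys. Rev. B **65**, 134411 (2002). The relation between $\beta/\nu$ and the density of nested walls for $q=2$ is theirs.

[11] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[12] See, e.g., A. Glazman and R. Peled, arXiv:1909.03436.

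[13] M. Campanino and L. Russo, Ann. Probab. **13**, 478 (1985).

[14] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A **430**, 439 (1990); M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996). See also G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chap. 7.

[15] D. S. Fisher, J. Fröhlich, and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[16] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, Cambridge, 1989), p. 148.

[17] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
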